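\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{qns}[thm]{Question}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Av}{Av}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Minimum codegree $7n/16$ and $(K_4^3-e)$-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K_4^3-e$ be the 3-uniform hypergraph with four vertices and three edges.
Lo and Markstr\"om proved that the minimum codegree threshold for a $(K_4^3-e)$-factor is $(1/2+o(1))n$, and Han, Lo, Treglown and Zhao showed that it equals $n/2-1$ for large $n$ divisible by $4$.
We show that minimum codegree greater than $(7n-8)/16$ is already enough, unless the hypergraph has an explicit obstruction modulo~$3$.
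We also show that, for large $n$ and all $1\le l\le (n-2)/4$, minimum codegree greater than $(n+3l-2)/4$ forces $l$ vertex-disjoint copies of $K_4^3-e$.
Both bounds are asymptotically sharp, and both are exactly sharp for infinitely many~$n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ and $H$ be 3-uniform hypergraphs, or \emph{$3$-graphs}.
An \emph{$F$-tiling} in $H$ is a set of vertex-disjoint copies of $F$, and it is an \emph{$F$-factor} if it covers $V=V(H)$.
The \emph{minimum codegree} $\delta_2(H)$ is the largest $d$ such that every pair of vertices lies in at least $d$ edges.
When $|V(F)|$ divides $n$, let $t_2^3(n,F)$ be the least $d$ for which $\delta_2(H)\ge d$ forces an $F$-factor in a 3-graph $H$ of order $n$.

For large $n$, this threshold was determined by R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} when $F$ is an edge, by Czygrinow, DeBiasio and Nagle~\cite{CDN} when $F$ has four vertices and two edges, and by Keevash and Mycroft~\cite{KM} when $F=K_4^3$.
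This paper concerns $K_4^-=K_4^3-e$, and from now on all tilings and factors consist of copies of $K_4^-$.
Lo and Markstr\"om~\cite{LM} proved that $t_2^3(n,K_4^-)=(1/2+o(1))n$ and conjectured that the exact value is $n/2-1$ for $n>8$.
Han, Lo, Treglown and Zhao~\cite{HLTZ} confirmed this for large $n$.

Less is known below $n/2$.
It was shown in~\cite{LM} that $\delta_2(H)>(n+2l-2)/3$ forces a tiling of size $l$ when $l\le(n-13)/4$.
It was shown in~\cite{HLTZ} that $\delta_2(H)\ge(1/2-\gamma)n$ forces an almost perfect tiling when $\gamma>0$ is sufficiently small.
For a single copy, Falgas-Ravry, Pikhurko, Vaughan and Volec~\cite{FPVV} proved that $\delta_2(H)>(n+1)/4$ suffices for large $n$.

The constant $1/2$ is caused by divisibility.
Let $H_{a,b}$ have vertex classes $A$ and $B$ of sizes $a$ and $b$, and let its edges be the triples with an odd number of vertices in $B$.
As observed in~\cite{LM}, each $K_4^-$ in $H_{a,b}$ has $0$ or $3$ vertices in $A$, so there is no factor unless $3\mid a$.
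Accordingly, we call a set $A\subseteq V(H)$ an \emph{obstruction} if
\[
|A\setminus V(\mathcal T)|\not\equiv0\pmod 3\quad\text{for every tiling $\mathcal T$ with $0\le|\mathcal T|\le2$.}
\]
Among any three integers, some non-empty subcollection has sum divisible by $3$. Hence
\begin{equation}\label{eq:dav}
\text{every finite list of integers has a sublist of length at most $2$ with the same sum mod $3$.}
\end{equation}
It follows that a 3-graph with an obstruction has no factor.
Our main result is that the converse holds well below $n/2$, and that the 3-graphs without a factor resemble $H_{a,b}$.

\begin{thm}\label{thm:factor}
For every $\varepsilon>0$ there is an $n_0$ with the following property.
Let $H$ be a $3$-graph of order $n\ge n_0$ with $4\mid n$ and
\[
\delta_2(H)>\frac{7n-8}{16}.
\]
Then $H$ has a $K_4^-$-factor if and only if it has no obstruction.
Moreover, if $H$ has no $K_4^-$-factor, then it has an obstruction $A$ such that both $A$ and $V\setminus A$ have at least $(7/16-\varepsilon)n$ vertices, at most $\varepsilon n^3$ edges have exactly one vertex in $A$, and $A$ contains at most $\varepsilon n^4$ copies of $K_4^-$.
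\end{thm}

The threshold results of~\cite{LM} and~\cite{HLTZ} follow in a few lines, see Section~\ref{sec:closing}.
If two vertices may be left uncovered, then obstructions play no role.

\begin{thm}\label{thm:tiling}
There is an $n_0$ such that, for all $n\ge n_0$ and all integers $1\le l\le(n-2)/4$, every $3$-graph $H$ of order $n$ with $\delta_2(H)>(n+3l-2)/4$ contains $l$ vertex-disjoint copies of $K_4^-$.
\end{thm}

The 3-graphs $H_{a,b}$ with $a\equiv2\pmod3$ show that the range of $l$ cannot be extended.
The codegree conditions in both theorems are sharp as well.

\begin{prp}\label{prp:lower}
For $1\le l\le n/4$ there is a $3$-graph $H$ of order $n$ with no tiling of size $l$ and with $\delta_2(H)\ge(n+3l)/4-O(\sqrt{n\log n})$.
If $n-l+1$ is a prime congruent to $3$ modulo $4$, then we can have $\delta_2(H)=(n+3l-2)/4$.
For $l\ge11$ these $3$-graphs have no obstruction.
\end{prp}

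In particular, $(7n-8)/16$ cannot be lowered whenever $n$ is large and $3n/4+1$ is a prime congruent to $7$ modulo $12$.

Let us outline the proofs.
The main new tool is Lemma~\ref{lma:link}.
Inside any large vertex set we find, by Ramsey's theorem, a bounded ordered set whose pairs have homogeneous neighbourhoods.
We show that a vertex whose link has density above $1/4$ on this set severely restricts the other links.
Applied to the lightest vertices of a fractional cover, this gives either a large tiling or a large set containing few copies of $K_4^-$.
In the second case we argue directly.
In the first case we use absorption, and a further application of Lemma~\ref{lma:link} shows that only one divisibility condition can arise.

Several ideas are borrowed.
Ramsey's theorem was applied to events indexed by pairs by Trotter and Winkler~\cite{TW}.
The use of fractional covers follows Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{AFHRRS}.
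We use the absorption method of~\cite{RRS} with the connectors of~\cite{LM}, in the lattice-based form developed in~\cite{KM,Han,HT}.
Testing divisibility by a matching of bounded size goes back to Keevash, Knox and Mycroft~\cite{KKM}.

\section{Notations and preliminaries}

A \emph{copy} is a 4-set of vertices spanning at least three edges, and $\nu(H)$ is the largest size of a tiling.
Let $N(x,y)$ be the set of vertices $z$ with $xyz\in E(H)$.
The \emph{link} $G_v$ is the graph of the pairs $xy$ with $vxy\in E(H)$.
A triple is \emph{of type $ABC$} if its vertices can be listed so that they lie in $A$, $B$ and $C$ respectively, and $e(ABC)$ is the number of edges of this type.
Types of 4-sets are defined likewise.
For $f\colon V\to\mathbb R$ we write $\E f=\frac1n\sum_{v}f(v)$, where $n=|V|$, and we write $x_+=\max\{x,0\}$.

We shall argue with sequences of counterexamples.
Thus, in a statement involving $o(\cdot)$ or $\Omega(\cdot)$, $H$ stands for a sequence of 3-graphs whose orders $n$ tend to infinity.
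Such estimates are uniform over the vertices or sets concerned, and \emph{almost all} means all but a proportion $o(1)$.
A vertex set is \emph{sparse} if it contains $o(n^4)$ copies.

For an edge $e=xyz$, let $L(e)$ be the set of vertices that extend $e$ to a copy.
These are the vertices in at least two of $N(x,y)$, $N(x,z)$ and $N(y,z)$, which gives the following.

\begin{prp}[\cite{LM}]\label{prp:extend}
Every edge $e$ satisfies $|L(e)|\ge(3\delta_2(H)-n)/2$.
\end{prp}

Besides the theorems of Ramsey and of Erd\H os and Stone, we use four known results.
The first combines the bound $0.2871$ of Baber and Talbot on the Tur\'an density of $K_4^-$ with supersaturation.

\begin{thm}[\cite{BT,ES}]\label{thm:BT}
For large $n$, a sparse set of size $\Omega(n)$ has edge density at most $0.29$.
\end{thm}

For a tournament $T$, let $C(T)$ be the 3-graph of its cyclic triangles.
It is well known that $C(T)$ is $K_4^-$-free, and that it has at most $(n^3-n)/24$ edges if $T$ has order $n$.

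\begin{thm}[\cite{FPVV}]\label{thm:FPVV}
Let $H$ be $K_4^-$-free with $\delta_2(H)\ge(1/4-o(1))n$.
Then $H$ differs in $o(n^3)$ triples from $C(T)$, for some tournament $T$ on $V$ that has $|X||Y|/2+o(n^2)$ arcs from $X$ to $Y$ for all $X,Y\subseteq V$.
\end{thm}

\begin{thm}[Kahn~\cite{Kahn}]\label{thm:Kahn}
Give the edges of a $4$-graph non-negative weights such that the total weight at each vertex is at most $1$ and the total weight at each pair is $o(1)$.
Then there is a matching whose size is at least $1-o(1)$ times the sum of all weights.
\end{thm}

\begin{thm}[Daykin and H\"aggkvist~\cite{DH}]\label{thm:DH}
A $4$-partite $4$-graph with parts of size $m$ has a perfect matching if every vertex lies in at least $3m^3/4$ edges.
\end{thm}

As in~\cite{LM}, an \emph{$(x,y)$-connector of length $i$} is a set $S\subseteq V\setminus\{x,y\}$ of size $4i-1$ such that $H[S\cup\{x\}]$ and $H[S\cup\{y\}]$ have factors.
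Distinct vertices $x$ and $y$ are \emph{$(i,\eta)$-close} if they have at least $\eta n^{4i-1}$ such connectors.
The next facts are essentially from~\cite[Section~2]{LM}.

\begin{prp}\label{prp:close}
Given $i,j\ge1$ and $\eta>0$, there is an $\eta'>0$ such that the following hold for large $n$ and distinct vertices $x,y$.
\begin{itemize}
\item[(i)] If at least $\eta n$ vertices are $(i,\eta)$-close to $x$ and $(j,\eta)$-close to $y$, then $x$ and $y$ are $(i+j,\eta')$-close.
\item[(ii)] If $x$ and $y$ are $(i,\eta)$-close and $H$ has at least $\eta n^4$ copies, then they are $(i+1,\eta')$-close.
\end{itemize}
\end{prp}

\begin{proof}
For (i), take the disjoint union of a vertex $z$, an $(x,z)$-connector and a $(z,y)$-connector.
For (ii), take the disjoint union of a connector and a copy.
Requiring disjointness, also from $\{x,y\}$, excludes a proportion $O(1/n)$ of the choices, and each union arises a bounded number of times.
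\end{proof}

A family $(f_i)_{i\in I}$ of functions $V\to[0,1]$ is \emph{$t$-flat} if the numbers $\E f_if_j$ with $i\ne j$ lie in an interval of length $1/t$.
For $Y\subseteq I$, let $f_Y$ be the average of the $f_i$ with $i\in Y$.

\begin{prp}\label{prp:flat}
If $(f_i)$ is $t$-flat and $|Y|,|Y'|\ge t$, then $\E|f_Y-f_{Y'}|\le\sqrt{6/t}$.
\end{prp}

\begin{proof}
Let the interval be $[c,c+1/t]$.
Each of $\E f_Y^2$, $\E f_{Y'}^2$ and $\E f_Yf_{Y'}$ is an average of numbers $\E f_if_j\in[0,1]$ in which the terms with $i=j$ have total weight at most $1/t$.
So each lies in $[c-1/t,c+2/t]$, and $\E(f_Y-f_{Y'})^2\le6/t$.
\end{proof}

\section{A lower bound on the codegree}

We join the tournament construction to a set of vertices with complete links.

\begin{proof}[Proof of Proposition~\ref{prp:lower}]
Let $T$ be a tournament of order $q=n-l+1$.
Form $H$ from $C(T)$ by adding a set $S$ of $l-1$ new vertices and all triples meeting $S$.
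The copies in $H$ are exactly the 4-sets meeting $S$, so $\nu(H)<l$.
Also $\delta_2(H)=l-1+\delta_2(C(T))$.
By Chernoff's bound, a random tournament gives $\delta_2(C(T))\ge q/4-O(\sqrt{q\log q})$.
If $q\equiv3\pmod4$ is prime, then each arc of the Paley tournament lies in $(q+1)/4$ cyclic triangles, which gives $\delta_2(H)=(n+3l-2)/4$.

Now let $l\ge11$ and suppose that $A$ is an obstruction.
Then $|A|\equiv i\pmod3$ for some $i\in\{1,2\}$.
If $|S\cap A|\ge8$, take $i$ disjoint copies inside $S\cap A$.
Otherwise $|S\setminus A|\ge3$, and we take a copy with $i$ vertices in $A$ and $4-i$ in $S\setminus A$.
In both cases the number of uncovered vertices of $A$ is divisible by $3$, a contradiction.
\end{proof}

\section{An upper bound on the codegree}

We start with our main tool, whose proof is given in Section~\ref{sec:link}.
Put
\[
(c_0,c_1,c_2,c_3,c_4,c_5)=\left(\tfrac14,\tfrac13,\tfrac12,\tfrac23,\tfrac34,1\right).
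\]

\begin{lma}\label{lma:link}
For every $\varepsilon>0$ there are $\eta>0$ and $n_0$ such that the following holds.
Let $H$ be a $3$-graph of order $n\ge n_0$ with $\delta_2(H)\ge\delta n$.
Let $\mathcal K$ be a family of $4$-sets containing all but at most $\eta n^4$ copies, and let $X\subseteq V$ with $|X|\ge\varepsilon n$.
Define
\begin{align*}
D_0&=\{v:\{v,x,x',x''\}\in\mathcal K\text{ for some }x,x',x''\in X\},\\
D(u)&=\{v:\{u,v,x,x'\}\in\mathcal K\text{ for some }x,x'\in X\}.
\end{align*}
Then there are functions $\rho,\sigma\colon V\to[0,1]$ and $r\colon V\to\{0,\dots,5\}$ such that
\begin{itemize}
\item[(i)] $\E\rho\ge\delta-\varepsilon$, and $\rho(v)\le c_{r(v)}\sigma(v)$ for all $v$;
\item[(ii)] $r(v)\le2$ for all $v\notin D_0$;
\item[(iii)] if $r(u)\ge1$, then some $h\colon V\to[0,1]$ with $\E h\ge\delta-\varepsilon$ satisfies $h+\rho\le1/2$ outside $D_0\cup D(u)$;
\item[(iv)] if $r(u)\ge2$, then some $h\colon V\to[0,1]$ with $\E h\ge\delta-\varepsilon$ satisfies $r(u)h+\sigma\le1$ outside $D(u)$.
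\end{itemize}
\end{lma}

We call $r(v)$ the \emph{rank} of $v$.
If $\mathcal K$ contains all but $o(n^4)$ copies, then the lemma applies with $\varepsilon$ tending to $0$ sufficiently slowly.
Its first consequence is that a 3-graph without a large tiling has a large sparse set.

\begin{lma}\label{lma:almost}
Let $\delta$ and $\lambda<1/4$ be constants.
If $\delta_2(H)\ge(\delta-o(1))n$ and $\nu(H)\le(\lambda+o(1))n$, then $H$ has a sparse set of size at least $(12\delta-10\lambda-2-o(1))n$.
\end{lma}

\begin{proof}
Maximise $\sum_Kx_K$, where $K$ runs over the copies, subject to $0\le x_K\le n^{-5/2}$ and $\sum_{K\ni v}x_K\le1$ for all $v$.
Each pair has total weight at most $n^{-1/2}$, so the optimum is at most $(\lambda+o(1))n$ by Theorem~\ref{thm:Kahn}.
By duality, there is a function $w_0\colon V\to[0,\infty)$ with
\[
\sum_vw_0(v)+n^{-5/2}\sum_K(1-w_0(K))_+\le(\lambda+o(1))n,
\]
where $w_0(K)=\sum_{v\in K}w_0(v)$.
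Thus at most $n^{15/4}$ copies have $w_0(K)<1-n^{-1/4}$.
Put $w_1=w_0+n^{-1/4}$, and let $\mathcal K$ consist of the 4-sets $K$ with $w_1(K)\ge1$.
Then $\E w_1\le\lambda+o(1)$, and $\mathcal K$ contains all but $o(n^4)$ copies.

Let $\varepsilon\to0$ slowly.
Let $X$ consist of $\lceil\varepsilon n\rceil$ vertices with the smallest values of $w_1$, and let $c$ be the largest of these values.
Then $c\le\lambda+o(1)$, so $1-4c$ is positive and bounded away from $0$.
The function $w=(w_1-c)_+/(1-4c)$ vanishes on $X$, has $w(K)\ge1$ for all $K\in\mathcal K$, and satisfies
\[
\E w\le\frac{\lambda-c}{1-4c}+o(1)\le\lambda+o(1).
\]
Apply Lemma~\ref{lma:link}, and let $A=\{w\ge1\}$.
We have $D_0\subseteq A$ and $D(u)\subseteq\{w\ge1-w(u)\}$.
We claim that
\begin{equation}\label{eq:cover}
4\delta\le\E(1+2w+\one_A)+o(1).
\end{equation}
Let $\beta$ be the minimum of $1/2$ and the values $w(u)$ with $r(u)\ge1$.
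By (i) and (ii),
\begin{equation}\label{eq:first}
4\rho\le1+\one_{\{w\ge\beta\}}+2\cdot\one_A.
\end{equation}
If $\beta=1/2$, then the right side is at most $1+2w+\one_A$, and \eqref{eq:cover} follows.
Otherwise, apply (iii) to a vertex $u$ with $r(u)\ge1$ and $w(u)=\beta$.
Since $\rho\le1/2$ outside $A$, we get
\begin{equation}\label{eq:second}
2(h+\rho)\le1+2\cdot\one_{\{w\ge1-\beta\}}+\one_A.
\end{equation}
Add $2\beta$ times \eqref{eq:first} to $1-2\beta$ times \eqref{eq:second}.
The left side has mean at least $4\delta-o(1)$.
The right side equals $1$, $1+2\beta$, $1+2(1-\beta)$ or $4$, according as $w$ lies in $[0,\beta)$, $[\beta,1-\beta)$, $[1-\beta,1)$ or $[1,\infty)$.
So it is at most $1+2w+\one_A$, which proves \eqref{eq:cover}.

Hence $|A|\ge(4\delta-1-2\lambda-o(1))n$.
As $\one_{\{w\ge1/4\}}\le4w-3\cdot\one_A$, at most $(10\lambda-12\delta+3+o(1))n$ vertices have $w\ge1/4$.
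The set of the remaining vertices contains no member of $\mathcal K$, so it is sparse.
\end{proof}

The next two lemmas are proved in Sections~\ref{sec:extremal} and~\ref{sec:absorb}.

\begin{lma}\label{lma:extremal}
Let $1\le l\le n/4$ with $l/n\to\lambda$, and let $\delta_2(H)>(n+3l-2)/4$.
If $H$ has a sparse set of size at least $(1-\lambda-o(1))n$, then $\nu(H)\ge l$ for large $n$.
\end{lma}

\begin{lma}\label{lma:absorb}
Let $\delta_2(H)\ge(7/16-o(1))n$, and suppose that no subsequence has a sparse set of size $(3/4-o(1))n$.
Then, along a subsequence, there is a partition $V=A\cup B$ with the following properties.
\begin{itemize}
\item[(a)] If $|S|=o(n)$ and $n$ is large, then $H-S$ has a factor provided that $4$ divides $|V\setminus S|$ and $3$ divides $|A\setminus S|$.
\item[(b)] Either $A=\emptyset$, or $A$ is sparse, $e(ABB)=o(n^3)$ and $|A|,|B|\ge(7/16-o(1))n$.
\end{itemize}
\end{lma}

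\begin{proof}[Proof of Theorem~\ref{thm:tiling}]
Take a sequence of counterexamples with $n\to\infty$ and $l/n\to\lambda$.
If $\lambda<1/4$, then Lemma~\ref{lma:almost} with $\delta=(1+3\lambda)/4$ gives a sparse set of size at least $(1-\lambda-o(1))n$, contrary to Lemma~\ref{lma:extremal}.
So $\lambda=1/4$, and Lemma~\ref{lma:extremal} shows that the hypotheses of Lemma~\ref{lma:absorb} hold.
Since $2\le n-4l=o(n)$, by (b) there is a set $S$ of size $n-4l$ with $|S\cap A|\equiv|A|\pmod3$.
By (a), $H-S$ has a factor, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
We have seen that an obstruction rules out a factor.
So if the theorem fails for some $\varepsilon$, then there is a sequence of 3-graphs satisfying its hypotheses that have neither a factor nor an obstruction of the stated kind.
By Lemma~\ref{lma:extremal} with $l=n/4$, we may apply Lemma~\ref{lma:absorb}.
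For large $n$ the set $A$ is an obstruction, as otherwise (a) would extend a tiling of size at most $2$ to a factor.
In particular $A\ne\emptyset$.
By (b), $A$ is of the stated kind, a contradiction.
\end{proof}

\section{Proof of Lemma~\ref{lma:link}}\label{sec:link}

Choose constants, from right to left, with
\[
1/n_0\ll\eta\ll1/M\ll1/m\ll1/t\ll\theta\ll\varepsilon,
\]
where $M$, $m$ and $t$ are integers and $\sqrt{6/t}\le\theta^2$.
Put $s=\lceil t/\theta\rceil$.
For functions on $V$, write $f\lesssim g$ if $\E(f-g)_+=O(\theta)$ with an absolute implied constant, and $f\approx g$ if $f\lesssim g$ and $g\lesssim f$.
Let $N_{xy}$ be the indicator function of $N(x,y)$.
For disjoint sets $Y$ and $Y'$, let $N_{Y,Y'}$ be the average of $N_{yy'}$ over $y\in Y$ and $y'\in Y'$, and write $N_{y,Y'}$ when $Y=\{y\}$.
All these functions have mean at least $\delta$.

\medskip\noindent\emph{Step 1: a homogeneous set.}
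Let $Z_0$ be a random $M$-subset of $X$.
For $j=2,3$, the expected number of copies outside $\mathcal K$ with at least $j$ vertices in $Z_0$ is at most $6\eta(M/\varepsilon)^jn^{4-j}$.
Fix $Z_0$ so that this number is at most $\theta^2n^{4-j}$ for both values of $j$.
Let $V_0$ consist of $Z_0$, the vertices that lie in such a copy for $j=3$, and the vertices that lie in more than $\theta n$ such copies for $j=2$.
Then $|V_0|\le3\theta n$, and
\begin{equation}\label{eq:trianglefree}
G_v[Z_0]\text{ is triangle-free for all }v\notin V_0\cup D_0.
\end{equation}
For $u\notin V_0$, call $v$ \emph{$u$-free} if $v\notin V_0\cup\{u\}$ and no copy consists of $u$, $v$ and two vertices of $Z_0$.
All but at most $5\theta n$ vertices outside $D(u)$ are $u$-free.
If $v$ is $u$-free and $z,z'\in Z_0$, then
\begin{equation}\label{eq:free}
uzz',\,uvz\in E(H)\quad\Longrightarrow\quad uvz',\,vzz'\notin E(H).
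\end{equation}

Order $Z_0$, and colour each triple $x<y<z$ by the pair $(\lfloor t\,\E N_{xy}N_{xz}\rfloor,\lfloor t\,\E N_{xz}N_{yz}\rfloor)$.
Ramsey's theorem gives a monochromatic set $Z_1$ that is as large as we need in terms of $m$.
For each $z\in Z_1$, the families $(N_{zy})_{y>z}$ and $(N_{xz})_{x<z}$, with $x,y\in Z_1$, are $t$-flat.
Let $Z^-$ and $Z^+$ consist of the first $s$ and the last $s$ elements of $Z_1$.
For the other elements $z$ of $Z_1$ define
\[
P_z=\one_{\{N_{z,Z^+}\ge\theta\}},\qquad Q_z=\one_{\{N_{z,Z^-}\ge\theta\}},\qquad W_z=\max\{P_z,Q_z\}.
\]
By Ramsey's theorem again, there is an $m$-set $Z\subseteq Z_1\setminus(Z^-\cup Z^+)$ on which each of the families $(P_z)$, $(Q_z)$ and $(W_z)$ is $t$-flat.
Let $\alpha$, $\beta$ and $\sigma$ be their respective averages over $Z$.
Put
\[
S_v=\{z\in Z:P_z(v)=Q_z(v)=1\},\qquad\tau(v)=|S_v|/m.
\]
Then $\alpha+\beta=\sigma+\tau$ and $\tau\le\sigma$.

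For $v\notin V_0$, let $r(v)$ be the largest $r\le5$ such that $G_v[S_v]$ contains a complete $r$-partite graph with classes of size $4^st$.
Thus $r(v)=0$ exactly when $|S_v|<4^st$.
Put $\rho_0=N_{Z^-,Z^+}$ and $\rho(v)=\min\{\rho_0(v),c_{r(v)}\sigma(v)\}$.
On $V_0$ put $r=0$ and $\rho=0$.
Now (ii) follows from \eqref{eq:trianglefree}.

\medskip\noindent\emph{Step 2: proof of (i).}
Let $\Av$ denote the average over the pairs $x<y$ in $Z$.
In such an average we may fix $x$ and apply Proposition~\ref{prp:flat} to the set of all $y>x$, or the other way round.
The pairs for which this set has fewer than $t$ elements have total weight at most $t^2/\binom m2\le\theta$.
In this way we obtain
\begin{gather*}
\Av N_{xy}\approx\Av N_{x,Z^+}\approx\rho_0,\qquad
\Av P_xQ_y\approx\Av P_x\beta\approx\alpha\beta,\\
\Av(1-P_x)N_{xy}\approx\Av(1-P_x)N_{x,Z^+}\le\theta,
\end{gather*}
and symmetrically $\Av(1-Q_y)N_{xy}\approx0$.
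Therefore
\begin{equation}\label{eq:rho}
\rho_0\approx\Av P_xQ_yN_{xy}\approx\alpha\beta-g\le\tfrac14(\sigma+\tau)^2-g,
\end{equation}
where $g=\Av P_xQ_y(1-N_{xy})\ge0$.

Let $v\notin V_0$ have rank $r$.
We check that the right side of \eqref{eq:rho} is at most $c_r\sigma^2+O(\theta)$ at $v$.
This is clear if $r=5$, and also if $r=0$, since then $\tau(v)\le\theta$.
Let $1\le r\le4$.
Every non-edge of $G_v[S_v]$ contributes to $g(v)$, so $g(v)\ge\tau(v)^2/r-\theta$ by the Erd\H os--Stone theorem.
On $0\le\tau\le\sigma$, the expression $(\sigma+\tau)^2/4-\tau^2/r$ is largest at $\tau=\sigma/3$ if $r=1$, and at $\tau=\sigma$ if $r\ge2$.
In each case the maximum is $c_r\sigma^2$, as required.
Since $\sigma^2\le\sigma$, we conclude that $\rho\approx\rho_0$, which gives (i).

\medskip\noindent\emph{Step 3: proof of (iii).}
Let $r(u)\ge1$.
In $G_u$, each $z\in S_u$ has at least $\theta s\ge t$ neighbours in each of $Z^-$ and $Z^+$.
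As $|S_u|\ge4^st$, there is a $t$-set $Y_2\subseteq S_u$ whose elements all have the same neighbourhood $Y_1$ in $Z^-$ and the same neighbourhood $Y_3$ in $Z^+$.
Put
\[
e_i=N_{u,Y_i},\qquad e=\frac{e_1+e_3}2,\qquad h_0=\frac{e+e_2}2,\qquad\rho_1=N_{Y_1,Y_3}.
\]
Then $\E h_0\ge\delta$, and $\rho_1\approx N_{Y_1,Z^+}\approx\rho_0$ by Proposition~\ref{prp:flat}.

For $x\in Y_1$ let $a_x=N_{x,Y_3}$, and for $x\in Y_3$ let $a_x=N_{x,Y_1}$.
In both cases let $b_x=N_{x,Y_2}$.
Write $\langle\cdot\rangle$ for the mean of the average over $x\in Y_1$ and the average over $x\in Y_3$.
Thus $\langle a\rangle=\rho_1$.
The two sets defining $a_x$ and $b_x$ lie on the same side of $x$ in $Z_1$.
So $\Delta=\langle|a-b|\rangle$ satisfies $\E\Delta\le\theta^2$ by Proposition~\ref{prp:flat}.

Now evaluate all functions at a $u$-free vertex $v\notin D_0$.
By \eqref{eq:free}, we have $ee_2=0$, and $b_x=0$ whenever $uvx$ is an edge.
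The Cauchy--Schwarz inequality therefore gives
\[
\langle b\rangle^2\le(1-e)\langle b^2\rangle\le(1-e)\langle ab\rangle+\Delta.
\]
Let $xy$ be an edge of $G_v$ with $x\in Y_1$ and $y\in Y_3$.
By \eqref{eq:trianglefree} and \eqref{eq:free}, the sets $N(v,x)$, $N(v,y)$ and $N(v,u)$ are pairwise disjoint on $Y_2$, so $b_x+b_y\le1-e_2$.
Summing over these edges gives $2\langle ab\rangle\le(1-e_2)\rho_1$.
Hence
\[
\rho_1^2\le\langle b\rangle^2+2\Delta\le\tfrac12(1-e)(1-e_2)\rho_1+3\Delta=\left(\tfrac12-h_0\right)\rho_1+3\Delta.
\]
Since $1/2-h_0\ge0$, this implies $h_0+\rho_1\le1/2+\sqrt{3\Delta}$ at $v$.

Let $h=h_0$ on $D_0\cup D(u)$, and $h=\min\{h_0,1/2-\rho\}$ elsewhere.
By (i) and (ii), $h$ is non-negative.
We have $\E\sqrt{3\Delta}\le2\theta$ and $\rho\approx\rho_1$, and at most $5\theta n$ vertices outside $D(u)$ fail to be $u$-free.
So $h\approx h_0$, which gives (iii).

\medskip\noindent\emph{Step 4: proof of (iv).}
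Let $r=r(u)\ge2$, and let $F$ be the indicator function of the $u$-free vertices.
Take $z\in S_u$ and put $Y=N(u,z)\cap Z^+$, so that $|Y|\ge t$.
If $v$ is $u$-free and $uvz$ is an edge, then $N_{z,Y}(v)=0$ by \eqref{eq:free}.
Since $\E|N_{z,Y}-N_{z,Z^+}|\le\theta^2$, at most $\theta n$ such vertices $v$ have $P_z(v)=1$.
The same holds for $Q_z$, so $FN_{uz}\lesssim1-W_z$.

Let $Y_1,\dots,Y_r\subseteq S_u$ be the classes in the definition of $r(u)$, and put $e_i=N_{u,Y_i}$.
Averaging over $z\in Y_i$ and using Proposition~\ref{prp:flat}, we get $Fe_i\lesssim1-\sigma$.
By \eqref{eq:free}, at most one $e_i$ is non-zero at any $u$-free vertex.
Hence $F\sum_ie_i\lesssim1-\sigma$.
Let $h=\frac1r\sum_ie_i$ on $D(u)$, and $h=\frac1r\min\{\sum_ie_i,1-\sigma\}$ elsewhere.
Then $\E h\ge\delta-O(\theta)$.
This gives (iv) and completes the proof of Lemma~\ref{lma:link}.\qed

\section{Proof of Lemma~\ref{lma:extremal}}\label{sec:extremal}

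We need the bound $(n+1)/4$ of~\cite{FPVV} for the average codegree.
Like that bound, it follows from Theorem~\ref{thm:FPVV} by a stability argument.
We include a proof, but claim no novelty for it.

\begin{lma}\label{lma:average}
Let $H$ be $K_4^-$-free with $\delta_2(H)\ge(1/4-o(1))n$.
Then, for large $n$, the average codegree of $H$ is at most $(n+1)/4$.
\end{lma}

\begin{proof}
Let $T$ be given by Theorem~\ref{thm:FPVV}, and write $X\subseteq^*Y$ if $|X\setminus Y|=o(n)$.
We first show that every vertex $x$ has the following property.
\begin{itemize}
\item[($*$)] There is a partition $V=O_x\cup I_x$ into sets of size $(1/2+o(1))n$ such that $G_x$ differs in $o(n^2)$ pairs from the set of arcs of $T$ from $O_x$ to $I_x$.
\end{itemize}
Almost every $x$ satisfies ($*$) with its out- and in-neighbourhood in $T$; call such $x$ typical.
For $y\ne x$, the set $N(x,y)$ is independent in $G_x$.
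So if $x$ satisfies ($*$), then the quasirandomness of $T$ gives
\begin{equation}\label{eq:side}
N(x,y)\subseteq^*O_x\quad\text{or}\quad N(x,y)\subseteq^*I_x.
\end{equation}
Now let $v$ be any vertex.
Let $O_v$ be the set of typical $x\ne v$ with $N(x,v)\subseteq^*O_x$, and let $I_v=V\setminus O_v$.
By \eqref{eq:side}, all but $o(n^2)$ edges of $G_v$ are arcs from $O_v$ to $I_v$.
There are $|O_v||I_v|/2+o(n^2)$ such arcs in $T$, while $e(G_v)\ge(1/8-o(1))n^2$.
Hence $v$ satisfies ($*$).

Suppose that $N(x,y)\subseteq^*O_x\cap O_y$.
Then $|I_x\cap I_y|=|O_x\cap O_y|+o(n)=\Omega(n)$.
So some arc $zw$ from $N(x,y)$ to $I_x\cap I_y$ lies in both $G_x$ and $G_y$, and $\{x,y,z,w\}$ is a copy, a contradiction.
Similarly, $N(x,y)\subseteq^*I_x\cap I_y$ is impossible.
By \eqref{eq:side}, we may thus define a tournament $T'$ by putting $x\to y$ when $N(x,y)\subseteq^*I_x\cap O_y$.
By ($*$), for every $x$ the out-neighbourhood of $x$ in $T'$ differs from $O_x$ in $o(n)$ vertices.
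Call the triples of $E(H)\setminus E(C(T'))$ bad, and those of $E(C(T'))\setminus E(H)$ missing.
We have shown that every pair lies in $o(n)$ bad triples.

Let $xyz$ be bad, with $x\to y\to z$ and $x\to z$ in $T'$.
There are at least $(1/4-o(1))n$ vertices $w\in N(x,z)$ with $z\to w\to x$.
For each of them, neither $xyw$ nor $yzw$ is an edge, but one of these triples is cyclic.
So every bad triple contains a pair that lies in at least $n/10$ missing triples.
If there are $p$ such pairs, then there are at most $p\cdot o(n)$ bad triples and at least $pn/30$ missing triples.
Thus $e(H)\le e(C(T'))\le(n^3-n)/24$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma:extremal}]
Let $B$ be a sparse set of size $(1-\lambda+o(1))n$, and let $A=V\setminus B$.
Then $\delta_2(H[B])\ge\delta_2(H)-|A|\ge(1/4-o(1))|B|$.
If $m\to\infty$ slowly, then with probability $1-o(1)$ a random $m$-subset of $B$ induces a $K_4^-$-free 3-graph of minimum codegree at least $(1/4-o(1))m$.
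So $H[B]$ has edge density $1/4+o(1)$ by Lemma~\ref{lma:average}.
The codegree condition for the pairs in $B$ now implies that
\begin{equation}\label{eq:ABB}
\text{all but $o(n^3)$ triples of type $ABB$ are edges.}
\end{equation}
Thus, with $o(n)$ exceptions, $G_v[B]$ has density $1-o(1)$ for $v\in A$ and density $1/4+o(1)$ for $v\in B$.
Redefine $A$ as the set of vertices for which this density is at least $2/5$, and $B$ as its complement.
Only $o(n)$ vertices move, so all the estimates above remain true.
The density of $G_v[B]$ is now at least $2/5-o(1)$ for all $v\in A$, and at most $2/5+o(1)$ for all $v\in B$.
Put $k=l-|A|$, so that $|k|=o(n)$.

\begin{clm}\label{clm:inside}
If $k\ge1$, then $B$ contains $k$ disjoint copies.
\end{clm}

\begin{proof}[Proof of claim]
Suppose that a maximal tiling in $B$ has size $j\le k-1$, and let $R$ be its vertex set.
Lemma~\ref{lma:average} applies to $H[B\setminus R]$, which has order $n-l+k-4j$.
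The link of each vertex of $R$ has density at most $7/16$ on $B\setminus R$.
Averaging over the pairs in $B\setminus R$, we get
\[
\delta_2(H)\le\frac{n-l+k-4j+1}4+\frac{7j}4+(l-k)=\frac{n+3l+1-3(k-j)}4\le\frac{n+3l-2}4,
\]
a contradiction.
\end{proof}

Every $v\in A$ lies in $\Omega(n^3)$ copies of type $ABBB$.
Indeed, there are at least $(1/20-o(1))|B|^3$ ways to choose an edge of $G_v[B]$ and an edge of $H[B]$ containing it.
As $e(H[B])=(1/24+o(1))|B|^3$, there are $\Omega(n^3)$ edges of $H[B]$ that contain two edges of $G_v$.

Suppose first that $\lambda<1/4$.
Start with the $k_+$ copies given by Claim~\ref{clm:inside}, and greedily cover $l-k_+$ vertices of $A$ by copies of type $ABBB$.
We first cover the $o(n)$ vertices whose links do not have density $1-o(1)$ on $B$, using the previous paragraph.
The link of each remaining vertex has a triangle in the unused part of $B$, since that part always has at least $(1-4\lambda-o(1))n$ vertices.
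This gives $l$ disjoint copies.

Now let $\lambda=1/4$.
Every pair has at least $(3/16-o(1))n$ neighbours in $B$.
For $v\in B$, the number of edges $vab$ with $a\in A$ and $b\in B$ is at least $(\frac7{16}-\frac25\cdot\frac34-o(1))n|B|=\Omega(n^2)$.
Choosing $b'\in N(v,b)\cap B$ and using \eqref{eq:ABB}, we see that $v$ also lies in $\Omega(n^3)$ copies of type $ABBB$.
Furthermore, $e(AAB)=\Omega(n^3)$, so by \eqref{eq:ABB} there are $\Omega(n^4)$ copies of type $AABB$.

Remove $k$ disjoint copies inside $B$ if $k\ge0$, and $|k|$ disjoint copies of type $AABB$ if $k<0$.
In both cases, $l-|k|$ vertices of $A$ and at least $3(l-|k|)$ vertices of $B$ remain.
Discard $o(n)$ vertices so that exactly $3(l-|k|)$ remain in $B$.
By \eqref{eq:ABB}, all but $o(n)$ vertices $v$ have the property that almost every 4-set of type $ABBB$ containing $v$ is a copy.
Cover the remaining exceptional vertices greedily by copies of type $ABBB$.
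Split the rest of $B$ into three equal parts and apply Theorem~\ref{thm:DH}.
This covers the rest of $A$, and we obtain $l$ disjoint copies in total.
\end{proof}

\section{Proof of Lemma~\ref{lma:absorb}}\label{sec:absorb}

Throughout this section, $\delta=7/16$ and $\delta_2(H)\ge(\delta-o(1))n$.
We first determine which congruences can be satisfied by almost all copies.

\begin{lma}\label{lma:label}
Let $p$ be a prime.
Suppose that $V$ is partitioned into at least two classes of size $\Omega(n)$, labelled by distinct elements of $\mathbb Z_p$.
Suppose also that the labels of the four vertices have the same sum in all but $o(n^4)$ copies.
Then, along a subsequence, there are exactly two classes, and they can be named $A$ and $B$ so that $A$ is sparse and $e(ABB)=o(n^3)$.
\end{lma}

\begin{proof}
We pass to subsequences freely, so that all proportions below converge.
For unions of classes $A,B,C$, let $x_A=\lim|A|/n$, and let $d(ABC)$ be the limiting probability that independent random vertices of $A$, $B$ and $C$ form an edge.
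The codegree condition for the pairs of type $AB$ gives
\begin{equation}\label{eq:codeg}
\delta\le\sum_Cx_C\,d(ABC),
\end{equation}
where $C$ runs over the classes.
Call a type \emph{rare} if it has $o(n^4)$ copies.
For disjoint $A$ and $B$, the following hold.
\begin{itemize}
\item[(R1)] If $AAAA$ is rare, then $d(AAA)\le0.29$.
\item[(R2)] If $AAAB$ is rare, then $d(AAB)\le1/2$ and $d(AAA)\le1-3d(AAB)^2$.
\item[(R3)] If $AABB$ is rare, then $d(AAB)+d(ABB)\le1$.
\end{itemize}
Here (R1) is Theorem~\ref{thm:BT}, and (R3) follows by counting the edges in a random 4-set of type $AABB$.
The first part of (R2) is Mantel's theorem with supersaturation, applied to the links.
For the second part, choose $a_1,a_2,a_3\in A$ and $b\in B$ at random.
For each $i$, the event that $a_i$ is adjacent in $G_b$ to both other vertices $a_j$ has probability at least $d(AAB)^2-o(1)$, by convexity.
If two of these three events and the event $a_1a_2a_3\in E(H)$ are considered together, then any two distinct events among the four force a copy when both occur.
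So the four probabilities sum to at most $1+o(1)$.

Any three classes have at most one \emph{completing} class, that is, one whose label gives the prescribed sum.
If $d(ABC)>0$, then by Proposition~\ref{prp:extend} the completing class $D$ exists, $x_D\ge(3\delta-1)/2=5/32$, and $ABCD$ is not rare.
Given a class $A$, choose $B$ with $d(AAB)>0$, and let $C$ be the completing class.
Every copy of type $AABC$ contains an edge of type $ABC$, so $d(ABC)>0$.
As $A$ completes $ABC$,
\begin{equation}\label{eq:size}
x_A\ge5/32\quad\text{for every class }A.
\end{equation}

\medskip\noindent\emph{Case 1: there are two classes $A$ and $B$.}
Let $I$ be the set of $i$ for which the type with exactly $i$ vertices in $A$ is not rare.
Then $I$ contains no two consecutive integers.
Up to exchanging $A$ and $B$, it is contained in $\{0,3\}$, $\{1,3\}$ or $\{0,2,4\}$.
If $I\subseteq\{0,3\}$, then $A$ is sparse, and $d(ABB)=0$ because $AABB$ and $ABBB$ are rare.
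This is the desired conclusion.

Suppose that $I\subseteq\{1,3\}$.
Add \eqref{eq:codeg} for the types $AA$ and $BB$ with weights $x_A$ and $x_B$.
By (R1) and (R3), we get $\delta\le0.29(x_A^2+x_B^2)+x_Ax_B\le0.395$, a contradiction.

Suppose that $I\subseteq\{0,2,4\}$, and write $f(x,y)=|N(x,y)\cap B|/n$.
For all but $o(n^3)$ edges $abb'$ of type $ABB$ we have $|L(abb')\cap B|=o(n)$, and so $f(a,b)+f(a,b')+f(b,b')\le x_B+o(1)$.
As $f(b,b')\ge\delta-x_A-o(1)$, these edges satisfy $f(a,b)+f(a,b')\le9/16+o(1)$.
Summing over the edges gives
\[
2\sum_{a\in A,\,b\in B}f(a,b)^2\le\frac9{16}\sum_{a\in A,\,b\in B}f(a,b)+o(n^2).
\]
By convexity, $x_Bd(ABB)\le9/32$.
Now \eqref{eq:codeg} and (R2) give $\delta\le x_A/2+9/32$, that is, $x_A\ge5/16$.
By symmetry, $x_B\ge5/16$.
By \eqref{eq:codeg} for the type $AB$, we may assume that $q=d(AAB)\ge\delta$.
By \eqref{eq:codeg} for the type $AA$ and (R2),
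\[
\delta\le x_A(1-3q^2)+x_Bq.
\]
The right side decreases for $q\ge\delta$, because $6\delta x_A\ge105/128>x_B$.
At $q=\delta$ it is less than $\delta$, because $1-3\delta^2=109/256<\delta$.
This is a contradiction.

\medskip\noindent\emph{Case 2: there are at least three classes.}
We show that this is impossible.
Here $p$ is odd, so after translating the labels we may assume that the prescribed sum is $0$.
We write $a,b,c$ for the labels of classes $A,B,C$.

\begin{clm}\label{clm:J}
Let $A$ be a class with $x_A\le1/3$.
Then there is a set $\mathcal J_A$ of classes such that $x_B\ge3/8$ for all $B\in\mathcal J_A$, $\sum_{B\in\mathcal J_A}x_B\ge5/8$, and the map $b\mapsto-2a-b$ permutes the labels of $\mathcal J_A$.
\end{clm}

\begin{proof}[Proof of claim]
Apply Lemma~\ref{lma:link} with $X=A$, with $\mathcal K$ the family of 4-sets whose labels sum to $0$, and with $\varepsilon\to0$ slowly.
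We may assume that the largest rank in each class does not depend on $n$.
All vertices of $D_0$ have label $-3a$.
If $u\in B$, then $D(u)$ is contained in the set $B^*$ of vertices with label $-2a-b$.

Suppose that the largest rank of a vertex is $r\ge3$, attained at $u$.
Then $u\in D_0$ by (ii), so $D(u)\subseteq A$.
Let $s=\lim\E(\sigma\one_{V\setminus A})$.
By (iv), $r\delta\le rx_A+1-x_A-s$, and hence
\[
48s\le32-5r.
\]
If $D_0\cap A=\emptyset$, then (i) and (ii) give $\delta\le1/6+c_rs$, so $48s\ge13/c_r$.
Otherwise $D_0\subseteq A$, and they give $\delta\le c_r/3+s/2$, so $48s\ge42-32c_r$.
For $r=3,4,5$, both lower bounds are at least $19$, $17$ and $10$ respectively, while the upper bounds are $17$, $12$ and $7$.
This is a contradiction.

So all ranks are at most $2$, and $\rho\le\sigma/2$.
Let $\mathcal J_A$ be the set of classes that contain a vertex of rank $2$.
Since $\rho\le1/3$ on the other classes, $\sum_{B\in\mathcal J_A}x_B\ge6\delta-2=5/8$.
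Let $B\in\mathcal J_A$.
By (iv), there is an $h$ with $\E(h+\rho)\ge7/8-o(1)$ and $h+\rho\le1/2$ outside $B^*$.
On $B^*$ we have $h+\rho\le3/2$, so $B^*$ is a class with $x_{B^*}\ge3/8$.
If $B^*\notin\mathcal J_A$, then $h+\rho\le4/3$ on $B^*$, so $x_{B^*}\ge9/20>1-5/8$, which is impossible.
Thus $B^*\in\mathcal J_A$.
As $B^{**}=B$, the claim follows.
\end{proof}

Suppose that $x_B\ge5/8$ for some class $B$.
By \eqref{eq:size}, every other class $A$ has $x_A\le7/32$.
Then $\mathcal J_A=\{B\}$, so $a=-b$.
This leaves room for only two classes, a contradiction.

Hence, for a smallest class $A$, we have $\mathcal J_A=\{B,C\}$ with $x_B,x_C\ge3/8$.
The other classes together contain at most $(1/4+o(1))n$ vertices, and Claim~\ref{clm:J} gives the same set $\{B,C\}$ for each of them.
The map $j\mapsto-2a-j$ has only one fixed point, so $2a+b+c=0$.
This determines $a$.
So the classes are exactly $A$, $B$ and $C$, and $x=x_A\le1/4$.
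By \eqref{eq:codeg} for the type $BC$, we may assume that $d(BBC)>0$, so $-2b-c\in\{a,b,c\}$.
The first two possibilities imply $a=b$.
Therefore $c=-b$ and $a=0$.
It follows that the types $AAAB$, $AABB$, $BBBB$ and $BBBC$ are rare, as are those obtained by exchanging $B$ and $C$.

Let $q=(x_Bd(AAB)+x_Cd(AAC))/(1-x)$.
By \eqref{eq:codeg} for the type $AA$, and (R2) for the sets $A$ and $B\cup C$,
\[
\delta\le x(1-3q^2)+(1-x)q.
\]
The right side is linear in $x$.
It equals $q$ at $x=0$, and $\delta-\frac34(q-\frac12)^2$ at $x=1/4$.
Hence $q\ge\delta$.
Finally, add \eqref{eq:codeg} for the types $BB$ and $CC$ with weights $x_B$ and $x_C$.
By (R1)--(R3),
\begin{align*}
\delta(1-x)&\le x(1-x)(1-q)+0.29(x_B^2+x_C^2)+x_Bx_C\\
&\le\tfrac9{16}x(1-x)+0.395(1-x)^2.
\end{align*}
Thus $\delta\le\frac9{16}x+0.395(1-x)\le0.436875<7/16$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma:absorb}]
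By hypothesis and a diagonal argument, there is a constant $0<\gamma<1/100$ such that, for large $n$, every set of at least $(3/4-13\gamma)n$ vertices contains at least $\gamma n^4$ copies.
We claim that
\begin{equation}\label{eq:almost}
\text{if $|U|\le\gamma n$, then $H-U$ has a tiling covering all but $o(n)$ of its vertices.}
\end{equation}
Otherwise, along a subsequence, Lemma~\ref{lma:almost} applies to $H-U$ with $7/16-\gamma$ in place of $\delta$ and some $\lambda<1/4$.
It gives a sparse set of size at least $(3/4-13\gamma)n$, a contradiction.

\medskip\noindent\emph{Step 1: the partition.}
Let $\Gamma$ be the graph of the $(1,10^{-4})$-close pairs.
By Proposition~\ref{prp:extend}, every vertex lies in at least $(\frac13\cdot\frac7{32}\cdot\frac5{32}-o(1))n^3>n^3/100$ copies.
Since $\frac{20}{100}-\binom{20}2 10^{-4}>\frac16$, inclusion--exclusion shows that $\Gamma$ has no independent set of size $20$.

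Choose a subsequence and a partition $V_1,\dots,V_k$ of $V$ into parts of size $\Omega(n)$, with $o(n^2)$ edges of $\Gamma$ between different parts, such that $k$ is as large as possible.
This is possible because $k=1$ is allowed and $k\ge20$ is not.
The \emph{index vector} of a set $W$ is $(|W\cap V_1|,\dots,|W\cap V_k|)$.
We may assume that each vector is the index vector of either $\Omega(n^4)$ or $o(n^4)$ copies.
In the first case we call it \emph{robust}.
Let $\Lambda$ be the lattice generated by the robust vectors, and call a set \emph{admissible} if its index vector lies in $\Lambda$.

\begin{clm}\label{clm:lattice}
After passing to a subsequence and moving $o(n)$ vertices between the parts, there is a partition $V=A\cup B$ satisfying (b) such that a set $W$ is admissible if and only if $4$ divides $|W|$ and $3$ divides $|W\cap A|$.
Moreover, every vertex lies in $\Omega(n^3)$ admissible copies.
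\end{clm}

\begin{proof}[Proof of claim]
Let $\Lambda_0$ be the lattice of all vectors in $\mathbb Z^k$ with sum $0$.
If the differences of robust vectors generate $\Lambda_0$, then $\Lambda$ consists of all vectors whose sum is divisible by $4$, and we take $A=\emptyset$.

Otherwise, for some prime $p$, there is a non-zero homomorphism $\Lambda_0\to\mathbb Z_p$ that vanishes on these differences.
It extends to $\mathbb Z^k$, since $\Lambda_0$ is a direct summand.
Label the vertices of $V_j$ by the image of the $j$th unit vector.
This labelling is not constant, and its sum is the same on all copies with a robust index vector.
By Lemma~\ref{lma:label}, the parts can be grouped into sets $A$ and $B$ such that $A$ is sparse and $e(ABB)=o(n^3)$.

Let $C\in\{A,B\}$.
Almost all pairs $(u,b)\in C\times B$ have at least $(7/16-o(1))n$ neighbours in $C$.
So $|A|,|B|\ge(7/16-o(1))n$, which gives (b).
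It also follows that almost all these pairs satisfy
\begin{equation}\label{eq:dense}
|C\setminus N(u,b)|\le(1/8+o(1))n.
\end{equation}
Given $u,u'\in C$, choose $b\in B$, then $x\in C\cap N(u,b)\cap N(u',b)$, and then $y\in C\cap N(u,b)\cap N(u',b)\cap N(x,b)$.
The set $\{b,x,y\}$ is a $(u,u')$-connector.
By \eqref{eq:dense}, for almost all pairs $u,u'$ this gives at least $(\frac16\cdot\frac7{16}\cdot\frac5{16}\cdot\frac3{16}-o(1))n^3>10^{-4}n^3$ connectors.
Hence $C$ is a single part, and $k=2$.
The same count shows that the vectors $(3,1)$ and $(0,4)$ of the types $AAAB$ and $BBBB$ are robust.
No other vector is robust, because every other copy lies in $A$ or contains an edge of type $ABB$.
These two vectors generate $\{(i,j):3\mid i,\ 4\mid i+j\}$, as required.

Let $v$ be any vertex.
For some $C\in\{A,B\}$, at least $(|B|-1)/2$ vertices $b\in B$ have $|N(v,b)\cap C|\ge(7/32-o(1))n$.
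Since $7/32>1/8$, \eqref{eq:dense} gives $\Omega(n^3)$ choices of such a $b$ and of $x,y\in N(v,b)\cap C$ with $bxy\in E(H)$.
Each choice yields a copy $\{v,b,x,y\}$.
For almost all $v$ we can take $C$ to be the part containing $v$.
Move each of the other $o(n)$ vertices $v$ to its set $C$.
This preserves all the estimates, and every vertex then lies in $\Omega(n^3)$ admissible copies.
\end{proof}

\noindent\emph{Step 2: closeness within the parts.}
Choose a constant $\zeta>0$ that is small in terms of $\gamma$ and of all constants implied so far.
Let $V_0$ be the set of vertices with fewer than $\zeta n$ neighbours in $\Gamma$ inside their own part.
Since $k<20$ and $\Gamma$ has no independent set of size $20$, we have $|V_0|\le400\zeta n$.
By the maximality of $k$, there is a constant $c>0$ such that, for large $n$, every division of a part into two sets of size at least $\zeta n/2$ is crossed by at least $2cn^2$ edges of $\Gamma$.

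Let $u,v\in V_j\setminus V_0$ be distinct.
Start with the set of neighbours of $u$ in $\Gamma[V_j]$.
Repeatedly add all vertices of $V_j$ with at least $cn$ neighbours in the current set.
Each round adds at least $cn$ vertices, until fewer than $\zeta n/2$ vertices of $V_j$ are left.
So after at most $1/c$ rounds, $v$ has at least $\zeta n/2$ neighbours in the set.
By Proposition~\ref{prp:close} and induction on the rounds, $u$ and $v$ are $(i,\eta)$-close, for constants $i$ and $\eta>0$ that do not depend on $u$ and $v$.

\medskip\noindent\emph{Step 3: absorption.}
Let $S$ be as in (a), so that $V\setminus S$ is admissible.
Call a 4-set \emph{good} if it avoids $V_0$ and has a robust index vector.
By the choice of $\zeta$, every robust vector belongs to $\Omega(n^4)$ good copies.
Put $m=16i$.
An \emph{absorber} for a good set $Q$ is an admissible $m$-set $M$, disjoint from $Q\cup S$, such that $H[M]$ and $H[M\cup Q]$ have factors.

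Every good set $Q=\{v_1,\dots,v_4\}$ has $\Omega(n^m)$ absorbers.
Indeed, choose a good copy $\{u_1,\dots,u_4\}$ with $u_j$ in the same part as $v_j$, and a $(u_j,v_j)$-connector of length $i$ for each $j$.
Choose these five sets disjoint from each other and from $Q$.
There are $\Omega(n^m)$ possibilities for their union $M$, and both required factors exist.
Only $o(n^m)$ of these sets meet $S$ or contain a copy that is not admissible, and all the others are absorbers.

Select each $m$-set independently with probability $\theta n^{1-m}$, where $\theta>0$ is a small constant.
By the inequalities of Chernoff and Markov, with positive probability we select $O(\theta n)$ sets with $O(\theta^2n)$ intersecting pairs, including $\Omega(\theta n)$ absorbers for each good set.
Delete the sets in intersecting pairs and the sets that are not absorbers.
We are left with disjoint absorbers, whose union $U_1$ has size at most $\gamma n/4$, such that each good set has at least $\xi n$ absorbers among them.
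Here $\xi>0$ is a constant.

Let $\xi'>0$ be a much smaller constant.
Outside $S\cup U_1$, greedily choose disjoint good copies, $\lceil\xi'n\rceil$ for each robust vector, and let $U_2$ be their union.
By Claim~\ref{clm:lattice} and the choice of $\zeta$, and as $\theta$ and $\xi'$ are small, we can greedily cover $V_0\setminus(S\cup U_1)$ by disjoint admissible copies outside $S\cup U_1\cup U_2$.
Let $U_3$ be their union.
The set $U=S\cup U_1\cup U_2\cup U_3$ has size at most $\gamma n$.
By \eqref{eq:almost}, some tiling $\mathcal T$ of $H-U$ covers all but $o(n)$ of its vertices.
By \eqref{eq:dav}, after deleting at most two copies we may assume that $V(\mathcal T)$ is admissible.

The set $W=V\setminus(U\cup V(\mathcal T))$ is admissible, avoids $V_0$, and has size $o(n)$.
Using a fixed basis of $\Lambda$, write its index vector as an integer combination of robust vectors with coefficients $O(|W|)$.
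Then the index vector of $W\cup U_2$ is a non-negative integer combination of robust vectors.
So $W\cup U_2$ splits into good sets, and there are at most $\xi n$ of them.
Giving each its own absorber, we obtain a factor of $H[W\cup U_1\cup U_2]$.
Together with $\mathcal T$ and the copies forming $U_3$, this is a factor of $H-S$.
\end{proof}

\section{Closing remarks}\label{sec:closing}

Let us deduce from Theorem~\ref{thm:factor} that $t_2^3(n,K_4^-)\le n/2-1$ for large $n$, which is the result of~\cite{HLTZ}.
Suppose that $\delta_2(H)\ge n/2-1$ and that $H$ has no factor.
Take an obstruction $A$ such that $A$ and $B=V\setminus A$ have at least $n/3$ vertices, and define the \emph{residue} of a copy $K$ to be $|K\cap A|$ modulo $3$.
As $A$ is an obstruction, no two disjoint copies both have non-zero residue, and the residues $1$ and $2$ do not both occur.
By Proposition~\ref{prp:extend}, any two edges of type $ABB$ therefore intersect.
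If $|B|\le n/2$, then every pair of type $BB$ lies in such an edge, and otherwise every pair of type $AB$ does.
An intersecting family of triples without a common vertex has $O(n)$ members, so some vertex $z$ lies in all these edges.
For distinct $a\in A\setminus\{z\}$ and $b,b'\in B\setminus\{z\}$, we thus have
\[
N(a,b)\subseteq(A\cup\{z\})\setminus\{a\}\quad\text{and}\quad N(b,b')\subseteq(B\cup\{z\})\setminus\{b,b'\}.
\]
The sizes of the right sides sum to $n-2$, so both inclusions are equalities.
Hence the sets of the forms $\{z,b,b',b''\}$, $\{z,a,b,b'\}$ and $\{z,a,a',b\}$ are copies.
They have three different residues, a contradiction.

Our proofs need $n$ to be large, so they do not settle the conjecture of Lo and Markstr\"om for small $n$.
Also, Theorem~\ref{thm:tiling} and Proposition~\ref{prp:lower} match exactly when $n-l+1$ is a prime congruent to $3$ modulo $4$, but leave a gap of $O(\sqrt{n\log n})$ in general.
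Let $\ex_2(n,K_4^-)$ be the largest minimum codegree of a $K_4^-$-free 3-graph of order $n$.
Its exact value is tied to the existence of skew Hadamard matrices~\cite{FPVV}.

\begin{qns}
For large $n$ and $1\le l\le(n-2)/4$, does $\delta_2(H)\ge l+\ex_2(n-l+1,K_4^-)$ force $l$ vertex-disjoint copies of $K_4^-$?
\end{qns}

\begin{thebibliography}{99}

\bibitem{AFHRRS} N.~Alon, P.~Frankl, H.~Huang, V.~R\"odl, A.~Ruci\'nski and B.~Sudakov, \emph{Large matchings in uniform hypergraphs and the conjectures of Erd\H os and Samuels}, J. Combin. Theory Ser. A \textbf{119} (2012), 1200--1215.

\bibitem{BT} R.~Baber and J.~Talbot, \emph{Hypergraphs do jump}, Combin. Probab. Comput. \textbf{20} (2011), 161--171.

\bibitem{CDN} A.~Czygrinow, L.~DeBiasio and B.~Nagle, \emph{Tiling $3$-uniform hypergraphs with $K_4^3-2e$}, J. Graph Theory \textbf{75} (2014), 124--136.

\bibitem{DH} D.~E.~Daykin and R.~H\"aggkvist, \emph{Degrees giving independent edges in a hypergraph}, Bull. Austral. Math. Soc. \textbf{23} (1981), 103--109.

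\bibitem{ES} P.~Erd\H os and M.~Simonovits, \emph{Supersaturated graphs and hypergraphs}, Combinatorica \textbf{3} (1983), 181--192.

\bibitem{FPVV} V.~Falgas-Ravry, O.~Pikhurko, E.~R.~Vaughan and J.~Volec, \emph{The codegree threshold of $K_4^-$}, J. London Math. Soc. \textbf{107} (2023), 1660--1691.

\bibitem{Han} J.~Han, \emph{Decision problem for perfect matchings in dense $k$-uniform hypergraphs}, Trans. Amer. Math. Soc. \textbf{369} (2017), 5197--5218.

\bibitem{HLTZ} J.~Han, A.~Lo, A.~Treglown and Y.~Zhao, \emph{Exact minimum codegree threshold for $K_4^-$-factors}, Combin. Probab. Comput. \textbf{26} (2017), 856--885.

\bibitem{HT} J.~Han and A.~Treglown, \emph{The complexity of perfect matchings and packings in dense hypergraphs}, J. Combin. Theory Ser. B \textbf{141} (2020), 72--104.

\bibitem{Kahn} J.~Kahn, \emph{A linear programming perspective on the Frankl--R\"odl--Pippenger theorem}, Random Structures Algorithms \textbf{8} (1996), 149--157.

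\bibitem{KKM} P.~Keevash, F.~Knox and R.~Mycroft, \emph{Polynomial-time perfect matchings in dense hypergraphs}, Adv. Math. \textbf{269} (2015), 265--334.

\bibitem{KM} P.~Keevash and R.~Mycroft, \emph{A geometric theory for hypergraph matching}, Mem. Amer. Math. Soc. \textbf{233} (2015), no.~1098.

\bibitem{LM} A.~Lo and K.~Markstr\"om, \emph{Minimum codegree threshold for $(K_4^3-e)$-factors}, J. Combin. Theory Ser. A \textbf{120} (2013), 708--721.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, \emph{Perfect matchings in large uniform hypergraphs with large minimum collective degree}, J. Combin. Theory Ser. A \textbf{116} (2009), 613--636.

\bibitem{TW} W.~T.~Trotter and P.~Winkler, \emph{Ramsey theory and sequences of random variables}, Combin. Probab. Comput. \textbf{7} (1998), 221--238.

\end{thebibliography}

\end{document}
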